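# Proof of the Delayed Melting of a Mott Insulator in a Dissipative Bose-Hubbard System

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strong two-body loss is observed to delay the melting of a Mott insulator and to suppress its phase coherence. Existing explanations rely on mean-field theory, formal elimination of doubly occupied sites, or an ansatz for the state. Here we prove both effects for the full master equation, in every dimension and with constants independent of the volume. The melting is governed by the Zeno time $\tau=\int 4zJ^2\Gamma/(U^2+\Gamma^2/4)\,dt$. We obtain the initial atom loss and the nearest-neighbor coherence with exact leading coefficients. We then show that the density is bounded by a negative power of $\tau$, up to a finite-size term. Every stage of the melting therefore occurs on the Zeno time scale, and no dark state of positive density can stop it. The condensate density vanishes in the thermodynamic limit, uniformly in time.

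## I. Introduction

Coupling to an environment can stabilize a quantum state as well as destroy it. Cold atoms with two-body loss are a clear example: rapid loss from doubly occupied sites inhibits the tunneling that would fill them. This continuous Zeno effect was seen with molecules [1]. Tomita *et al.* [2] then tuned the loss in a three-dimensional optical lattice. During a ramp-down of the lattice, they found that strong loss postpones the melting of a unit-filling Mott insulator and suppresses the growth of coherence. They supported this with a Gutzwiller calculation.

Theory has since gone beyond that approximation, but without error bounds for the melting. The Zeno loss rate goes back to a formal elimination of double occupancy [1,3], which gives a $1/t$ decay if the sites are assumed uncorrelated. In one dimension, a generalized Gibbs ansatz gives $t^{-1/2}$ [4]. Higher dimensions have been studied by a phase-space approximation [5] and in the superfluid mean-field regime [6], and the two-particle problem has been analyzed in detail [7]. Rigorous work provides error bounds for constrained dynamics [8]. For lossy bosons it provides moment bounds, locality estimates, and a volume-uniform adiabatic limit for a four-photon dissipator [9].

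To our knowledge, none of these results determines the many-body melting time. The lower bound requires control for times of order $\Gamma/J^2$, far beyond the tunneling time. The upper bound requires showing that the gas cannot organize itself to avoid collisions.

Here we establish both bounds for the model of Ref. [2]. The main new tool is an inequality showing that freely moving bosons of positive density must form doubly occupied sites, however they are correlated.

## II. Results

### Model

Consider the periodic cubic lattice of dimension $d\ge1$ and side $L\ge4$. Put $V=L^d$, $z=2d$ and $\hbar=1$. With $B_x=\sum_{y\sim x}a_y$, the master equation is

$$
\frac{d\rho}{dt}=-i[H,\rho]+\frac\Gamma4\sum_x\left(2a_x^2\rho a_x^{\dagger2}-\{a_x^{\dagger2}a_x^2,\rho\}\right),\qquad
H=-J\sum_xa_x^\dagger B_x+\frac U2\sum_xa_x^{\dagger2}a_x^2. \tag{1}
$$

No occupation cutoff is imposed. The initial state is the Mott state $|1,1,\dots,1\rangle$. We write $\hat n_x=a_x^\dagger a_x$ and $n(t)=\langle\hat n_x\rangle$.

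The parameters may depend on time, subject to two conditions that describe a ramp-down or a hold:

- The dissipation strength $\gamma=\Gamma/U$ is constant, as in Ref. [2], and $|\gamma|\ge\gamma_0>0$. The case $U=0$ is allowed.
- The ratio $j=J/\Gamma$ is positive, nondecreasing, continuous, piecewise $C^1$, and at most $j_*$.

A ramp of finite duration is continued with constant parameters. Define

$$
\tau(t)=\int_0^t\frac{4zJ^2\Gamma}{U^2+\Gamma^2/4}\,dt',\qquad \tilde t=\int_0^t\Gamma\,dt'. \tag{2}
$$

The first integrand is the rate found formally in Ref. [3]. Positive constants $c,C$ depend only on $d$, $\gamma_0$ and $j_*$, and may change from line to line.

### Stability of the unit-filling Mott state

**Theorem 1.** There is $\varepsilon_0(d,\gamma_0)>0$ with the following property. Suppose that $j\le\varepsilon\le\varepsilon_0$ and $dj/dt\le\varepsilon\Gamma j$. Then, for all $L$ and $t$,

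$$
|1-n-\tau|\le C(\tau+\varepsilon)^2,\qquad n\ge e^{-C\tau}. \tag{3}
$$

For all $x\ne y$ we have $|\langle a_x^\dagger a_y\rangle|\le C(\tau+\varepsilon)$. For nearest neighbors,

$$
\left|\langle a_x^\dagger a_y\rangle-\frac{4JU}{U^2+\Gamma^2/4}\right|\le C(\tau+\varepsilon)^2+C\varepsilon e^{-\tilde t/2}. \tag{4}
$$

The ratio $J/U$ need not be small, so the ramp may end far inside the superfluid region of the lossless model. For a fixed ramp $J(t)$, $U(t)>0$,

$$
\tau=\frac{4z\gamma}{1+\gamma^2/4}\int_0^t\frac{J^2}{U}\,dt'. \tag{5}
$$

As $\gamma\to\infty$, we may take $\varepsilon=O(1/\gamma)$. At fixed $t>0$, the lost fraction is then $\tau[1+O(1/\gamma)]$ and the nearest-neighbor coherence is $O(1/\gamma^2)$.

This coherence gives the leading contribution to the visibility of a Mott insulator [10]. Equation (4) shows that loss reduces its perturbative value $4J/U$ by the factor $(1+\gamma^2/4)^{-1}$.

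### Effect of the dissipation on the melting time

Our main result controls the dynamics after the state has left the neighborhood of the Mott state. It requires neither small $j_*$ nor a slow ramp.

**Theorem 2.** For all $L$ and all $t>0$,

$$
n(t)\le C\left(\tau(t)^{-1/80}+L^{-1/16}\right). \tag{6}
$$

The same bound holds for every translation-invariant initial state with bounded particle number, $n(0)\le1$ and $\langle a_x^{\dagger3}a_x^3\rangle\le1$.

A finite-size term is unavoidable, because finite systems have dark states. For example, on an even lattice, two atoms on distinct sites with total momentum $(\pi,\dots,\pi)$ never meet.

Let $\tau_\phi$ be the Zeno time at which a fraction $\phi\in(0,1)$ of the atoms has been lost. Under the hypotheses of Theorem 1, and for $L\ge C(1-\phi)^{-16}$, Eqs. (3) and (6) give

$$
c\ln\frac1{1-\phi}\;\le\;\tau_\phi\;\le\;C(1-\phi)^{-80}. \tag{7}
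$$

At constant parameters, losing any prescribed fraction thus takes a time of exact order $(U^2+\Gamma^2/4)/(J^2\Gamma)$.

Equation (7) also fixes the shift of the melting point. Take $J=J_0e^{\omega t}$ with $U$ and $\Gamma$ constant in time, and stop the ramp at $j=\varepsilon=(\omega/\Gamma)^{1/4}$. As $\Gamma\to\infty$, we have $\tau\simeq8z(J^2-J_0^2)/(\omega\Gamma)$. The hopping at which the fraction $\phi$ is lost therefore lies between two constant multiples of $\sqrt{\omega\Gamma}$. The corresponding value of $zJ/U$ grows without bound, as $\gamma^{1/2}$.

### Absence of a condensate

Let $N_0(t)$ be the largest eigenvalue of the matrix $\langle a_x^\dagger a_y\rangle$.

**Theorem 3.** For the Mott initial state,

$$
\sup_{t\ge0}\frac{N_0(t)}V\le C'L^{-1/320}, \tag{8}
$$

where $C'$ may also depend on $j(0)$. Moreover, $n(t)\ge c(1+\tilde t)^{-2d}$ whenever $L\ge C(1+\tilde t)^2$.

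At constant parameters, the density in the thermodynamic limit is therefore bounded above and below by power laws.

## III. Discussion

We have shown that the delayed melting reported in Ref. [2] is a property of the exact many-body equation. We have determined its time scale at every stage and its coefficient at the onset.

The results differ from Gutzwiller theory in two ways. In that approximation the product Mott state is stationary and needs a seed to melt, after which a condensate grows [2]. The exact onset needs no seed, and a macroscopic condensate never forms.

The coefficient in Eq. (5) is largest at $\gamma=2$. The measured onset reverses its trend near this value, whereas the Gutzwiller ramp calculation reverses near $\gamma=0.5$ [2]. This comparison is only qualitative, since we treat a homogeneous system and have not evaluated $\varepsilon_0$.

We do not expect the exponent $1/80$ to be sharp. Approximate theories suggest $1/2$ in one dimension [4] and $1$ for uncorrelated sites [3], and finding the true exponent remains open. We also make no claim that short-range coherence is small when $\tau$ is of order one.

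## IV. Materials and Methods

### Outline of the proofs

All results are analytical, and complete proofs are in the Supplementary Materials. For Theorem 1 (S1 and S2), we turn the elimination of Ref. [3] into an estimate on one local operator.

For Theorem 2 (S3 and S4), we condition the state on a fictitious partial heterodyne measurement [11]. This adapts Eldan's stochastic localization and its covariance estimate [12] to bosons. Bose statistics force the measurement to reveal a classical field. We show that a gas without double occupancy cannot sustain such a field under free motion.

### Locality input

For Theorem 3 (S5), we use an occupation cutoff controlled by moments, as in Ref. [9], and Theorem 2 of Ref. [13] in the following form.

Consider a time-dependent Lindblad generator with on-site and nearest-neighbor terms of norm at most $g$. Evolve a local observable $O$ for a time $t$, discarding the terms farther than $r\ge r_0(d)$ from its support. The error in operator norm is at most $C\|O\|_\infty r^{d-1}e^{Cgt-r}$.

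---

# Supplementary Materials

## S1. Equations of motion and moment bounds

We use $\tilde t$ as the time variable and call it $t$. Thus $\Gamma=1$ and $J=j$. Put $\zeta=1/\gamma-i/2$, so that $c\le|\zeta|\le C$ and $\tau=4z|\zeta|^{-2}\int_0^t j^2$. The state remains translation invariant. Its particle number is bounded, so no domain questions arise.

### A. Two identities

Let $h$ be minus the adjacency matrix, and set

$$
H_0=\sum_{x,y}h_{xy}a_x^\dagger a_y,\qquad H_{\rm eff}=jH_0+\frac\zeta2\sum_xa_x^{\dagger2}a_x^2 .
$$

Write $(X,Y)=\langle X^\dagger Y\rangle$ and $\|X\|^2=(X,X)$. The adjoint generator is

$$
O\mapsto iH_{\rm eff}^\dagger O-iOH_{\rm eff}+\tfrac12\sum_xa_x^{\dagger2}Oa_x^2 .
$$

For Hermitian $O$, move $a_x^2$ to the right and $a_x^{\dagger2}$ to the left. The terms $a_x^{\dagger2}Oa_x^2$ cancel, leaving

$$
\frac d{dt}\langle O\rangle=\langle\partial_tO+ij[H_0,O]\rangle+\operatorname{Re}\Big(i\bar\zeta\sum_x\langle a_x^{\dagger2}[a_x^2,O]\rangle\Big). \tag{S1.1}
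$$

Polynomials $X,Y$ in annihilation operators commute with every jump operator. Since the generator annihilates the identity, they obey

$$
\frac d{dt}(X,Y)=(\mathcal DX,Y)+(X,\mathcal DY),\qquad \mathcal DX=\partial_tX-i[X,H_{\rm eff}]. \tag{S1.2}
$$

### B. Factorial moments

Let $\hat n_x^{(p)}=a_x^{\dagger p}a_x^p$ and $D_p=\langle\hat n_x^{(p)}\rangle$. Omitting the site index,

$$
\mathcal Da^p=ipj\,a^{p-1}B-ip\zeta\left(\hat n+\tfrac{p-1}2\right)a^p. \tag{S1.3}
$$

Hence

$$
D_p'=-pD_{p+1}-\tfrac{p(p-1)}2D_p+2pj\operatorname{Re}\,i(a^p,a^{p-1}B).
$$

For $p=1$ the last term vanishes by translation invariance, so $n'=-D_2$.

For $p\ge2$, use $(a_x^p,a_x^{p-1}a_y)=(a_y^\dagger a_x^p,a_x^{p-1})$. Replacing both occupations by the larger one gives

$$
\|a_y^\dagger a_x^p\|^2=\langle(\hat n_y+1)\hat n_x^{(p)}\rangle\le2\left[D_{p+1}+(p+1)D_p\right].
$$

The Cauchy–Schwarz and Young inequalities then yield

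$$
D_p'\le-\tfrac12D_p+C_pj^2D_{p-1}\qquad(p\ge2). \tag{S1.4}
$$

For the Mott initial state, $D_p(0)=0$ when $p\ge2$. Since $j$ is nondecreasing, induction on $p$ gives

$$
D_p(t)\le \tilde C_p\,j(t)^{2p-2},\qquad 1-n\le C\tau. \tag{S1.5}
$$

Finally, put $M=\|a^\dagger a^2\|^2=D_2+D_3$ and $\sigma=\min\{1,(2C_3j_*^2)^{-1}\}$. By (S1.4), $(n+\sigma D_3)'\le-\sigma M/2$. Every initial state allowed in Theorem 2 therefore satisfies

$$
\int_0^\infty M\,dt\le C. \tag{S1.6}
$$

## S2. Dynamics near the Mott state: proof of Theorem 1

We take $\varepsilon_0\le1$. By (S1.5), any fixed product of occupation numbers has bounded expectation. If it contains a factor $\hat n_x^{(2)}$, its expectation is $O(j^2)$. Both facts follow by replacing all the occupations by the largest one.

### A. Local observables

**Lemma 1.** Let $P$ be a number-conserving polynomial on a finite set $\Sigma$ of sites. Then

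$$
|\langle P\rangle-\langle P\rangle_{\rm Mott}|\le C_P(\tau+\varepsilon),
$$

with $C_P$ independent of the positions of the sites.

*Proof.* Let $\Pi$ project onto single occupation of every site of $\Sigma$, so that $\Pi P\Pi=\langle P\rangle_{\rm Mott}\Pi$. We have

$$
\langle1-\Pi\rangle\le|\Sigma|\,\langle(\hat n_x-1)^2\rangle=|\Sigma|(1-n+D_2)\le C(\tau+\varepsilon^2).
$$

The operators $(1-\Pi)P\Pi$ and $(1-\Pi)P^\dagger\Pi$ are bounded. By number conservation, their ranges are spanned by configurations with a multiply occupied site. The cross terms thus contribute $O(\sqrt{D_2})=O(\varepsilon)$.

For some $p\ge2$, the remaining block is bounded by

$$
C\Big\langle(1-\Pi)\Big(1+\sum_{x\in\Sigma}\hat n_x\Big)^p\Big\rangle\le C\langle1-\Pi\rangle+C(D_2+\dots+D_p). \qquad\square
$$

Taking $P=a_x^\dagger a_y$ proves the bound on the coherence at all distances.

### B. Elimination of double occupancy

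Define

$$
Q_x=a_xB_x,\qquad\lambda=2j/\zeta,\qquad X_x=a_x^2-\lambda Q_x,
$$

and omit the index when $x=0$. Equation (S1.3) gives

$$
\mathcal DX=-i\zeta X+Y,\qquad Y=-2i\zeta a^\dagger a^3-\lambda'Q-\lambda\mathcal DQ,
$$

where

$$
\mathcal DQ=ij\Big(B^2+a\sum_{y\sim0}B_y\Big)-i\zeta\Big(a^\dagger a^2B+a\sum_{y\sim0}a_y^\dagger a_y^2\Big). \tag{S2.1}
$$

The moment bounds give $\|\mathcal DQ\|\le Cj$ and $\|a^\dagger a^3\|^2=D_3+D_4\le Cj^4$. Also $|\lambda'|\le C\varepsilon j$. Hence $\|Y\|\le C\varepsilon j$.

By (S1.2), $(\|X\|^2)'\le-\|X\|^2+2\|X\|\|Y\|$. Since $\|X(0)\|\le Cj(0)$ and $j$ is nondecreasing,

$$
\|X\|\le Cj\,(\varepsilon+e^{-t/2}). \tag{S2.2}
$$

Lemma 1 gives $\|Q\|^2=z+O(\tau+\varepsilon)$. With $\Delta=\tau+\varepsilon+e^{-t/2}$, we obtain

$$
-n'=\|\lambda Q+X\|^2=z|\lambda|^2+O(j^2\Delta).
$$

Now $z|\lambda|^2=\tau'$ and $\int_0^tj^2\Delta\le C(\tau+\varepsilon)^2$. This proves the first part of Eq. (3).

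For the second part, put $\chi=D_2/n$. Then $\chi(0)=0$, and (S1.4) gives $\chi'\le-\chi/2+C_2j^2+\chi^2$. As long as $\chi\le1/4$, this implies $\chi\le4C_2j^2$. For small $\varepsilon_0$, the value $1/4$ is therefore never reached. Integrating $n'/n=-\chi$ gives $n\ge e^{-C\tau}$.

### C. Nearest-neighbor coherence

By lattice symmetry, the nearest-neighbor coherence is $g=-\langle H_0\rangle/(zV)$. Equation (S1.1) gives $zg'=2\operatorname{Re}\,i\bar\zeta(a^2,Q)$.

Put $Z=(X,Q)$. Since $i\bar\zeta\bar\lambda=2ij$ is imaginary, $zg'=2\operatorname{Re}\,i\bar\zeta Z$. By (S1.2), $Z'=i\bar\zeta Z+(Y,Q)+(X,\mathcal DQ)$. Therefore

$$
zg(t)=2\operatorname{Re}\Big\{Z(t)-Z(0)-\int_0^t\big[(Y,Q)+(X,\mathcal DQ)\big]dt'\Big\}. \tag{S2.3}
$$

We claim that $(\mathcal DQ,Q)=O(j\Delta)$. There are three contributions from (S2.1).

1. The hopping part is $j$ times the expectation of a number-conserving polynomial. Its Mott expectation is zero, because the lattice has no triangles. Lemma 1 applies.
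2. The next term is $(a^\dagger a^2B,Q)=\|a^2B\|^2=O(j^2)$.
3. Each remaining term is
$$
(aa_y^\dagger a_y^2,Q)=(a_y^2,\hat n_0a_yB)=\bar\lambda(Q_y,\hat n_0a_yB)+O(\|X\|).
$$
The last inner product vanishes in the Mott state, since two neighbors of $0$ are never adjacent. Lemma 1 and (S2.2) apply.

In addition, $(a^\dagger a^3,Q)=(a^3,a^2B)=O(j^3)$ and $(X,\mathcal DQ)=O(j^2\Delta)$. The integrand in (S2.3) is therefore

$$
-z\bar\lambda'+O\big(j'(\tau+\varepsilon)+j^2\Delta\big).
$$

Since $Z(0)=-z\bar\lambda(0)$ and $|Z(t)|\le C\varepsilon(\varepsilon+e^{-t/2})$, we find

$$
g=2\operatorname{Re}\lambda+O\big((\tau+\varepsilon)^2+\varepsilon e^{-t/2}\big).
$$

This is Eq. (4). $\square$

## S3. Double occupancy generated by free motion

This section concerns one fixed state. Define the freely evolved operators

$$
a_x(\theta)=\sum_y(e^{-i\theta h})_{xy}a_y,\qquad O_\theta=\big(a_0(\theta)^\dagger a_0(\theta)-1\big)_+,
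$$

where $(\cdot)_+$ denotes the positive part.

**Proposition.** There are $c,C_1>0$, depending only on $d$, with the following property. Let $\rho$ be translation invariant, with bounded particle number and density $n\in[\nu,1]$, where $\nu>0$. If $T=C_1\nu^{-32}$ and $L\ge C_1\nu^{-16}$, then

$$
\eta:=\frac1T\int_0^T\langle O_\theta\rangle^{1/2}\,d\theta\ge c\nu^8 .
$$

### A. Conditioning on a heterodyne record

Let $\hat N$ be the total number operator. For $0\le s\le1/2$ and $w\in\mathbb C^V$, set

$$
\mathsf K_s(w)=(1-s)^{\hat N/2}e^{\sum_x\bar w_xa_x},\qquad F_s(w)=\operatorname{Tr}\,\mathsf K_s\rho\,\mathsf K_s^\dagger .
$$

The function $F$ is a strictly positive polynomial, with $F_0(0)=1$. Write $\partial_x=\partial/\partial w_x$. The identity $\partial_s(1-s)^{\hat N}=-\sum_xa_x^\dagger(1-s)^{\hat N}a_x$ gives

$$
\partial_sF+\sum_x\partial_x\bar\partial_xF=0 .
$$

Let $W_s$ be complex Brownian motion with $dW_x\,d\bar W_y=\delta_{xy}ds$. Then $F$ and all its $w,\bar w$ derivatives, evaluated at $(s,W_s)$, are martingales. From now on, $\mathbb E$ denotes expectation under Wiener measure weighted by $F_{1/2}(W_{1/2})$.

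Define the conditional state $\rho_s=\mathsf K_s\rho\,\mathsf K_s^\dagger/F_s$ at $w=W_s$. For a normally ordered monomial $P$ of degree $p$, put

$$
[P]_s=(1-s)^{-p/2}\operatorname{Tr}\rho_sP,
$$

and extend this linearly. Then $[P]_s$ is the corresponding derivative of $F$ divided by $F$, with $a_x\leftrightarrow\bar\partial_x$ and $a_x^\dagger\leftrightarrow\partial_x$. It is therefore a bounded martingale under $\mathbb E$, with mean $\langle P\rangle$.

The conditional field and its two covariance matrices are

$$
u_x=[a_x]_s,\qquad G_{xy}=\partial_yu_x=[a_y^\dagger a_x]_s-u_x\bar u_y,\qquad A_{xy}=\bar\partial_yu_x=[a_xa_y]_s-u_xu_y .
$$

For a fixed matrix $R$, put $m_R(s)=V^{-1}\mathbb E|Ru|^2$. We write $m$ when $R$ is the identity. The quadratic variation of the martingale $Ru$ gives

$$
m_R'=V^{-1}\,\mathbb E\left(\|RG\|_2^2+\|RA\|_2^2\right), \tag{S3.1}
$$

where $\|\cdot\|_2$ is the Hilbert–Schmidt norm.

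We have $\operatorname{Tr}G\ge0$ and $\mathbb E\operatorname{Tr}G=V(n-m)$. Hence $m\le n$, and $\|G\|_2^2\ge(\operatorname{Tr}G)^2/V$ gives $m'\ge(n-m)^2$. Integration yields $n-m\le n/(1+ns)$, so

$$
\nu^2/9\le m(s)\le1\qquad(1/8\le s\le1/2). \tag{S3.2}
$$

Next put $u(\theta)=e^{-i\theta h}u$ and $A(\theta)=e^{-i\theta h}Ae^{-i\theta h}$. The conditional pair amplitude is

$$
y_x(\theta):=[a_x(\theta)^2]_s=u_x(\theta)^2+A_{xx}(\theta). \tag{S3.3}
$$

To bound it, let $b=a_x(\theta)$ and $\hat n_b=b^\dagger b$. Since $b^{\dagger2}(\hat n_b+2)^{-1}b^2=(\hat n_b-1)_+$, Cauchy–Schwarz gives

$$
|\operatorname{Tr}\rho_sb^2|^2\le\operatorname{Tr}\rho_s(\hat n_b+2)\;\operatorname{Tr}\rho_s(\hat n_b-1)_+ .
$$

The $p$th factorial moment of $\hat n_b$ in $\mathbb E\rho_s$ is $(1-s)^p$ times that in $\rho$. Its distribution is thus a binomial thinning of the original one, which cannot increase the mean of a nondecreasing function. As $\langle\hat n_b\rangle=n\le1$, we obtain, for all real $\theta$,

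$$
\mathbb E|y_x(\theta)|\le2\sqrt3\,\langle O_\theta\rangle^{1/2}\le2\sqrt3. \tag{S3.4}
$$

### B. Three elementary estimates

**(i) Counting momenta.** Fix a phase $\varphi$ and an interval of length $\ell$. Among the $L$ momenta of a ring, the fraction for which $\cos(k-\varphi)$ lies in the interval is at most $C(\sqrt\ell+1/L)$. Indeed, the admissible $k$ lie in at most two arcs of length $C\sqrt\ell$.

**(ii) Time averages** (a standard estimate; compare Ref. [14]). For real $E_k$ and complex $v_k$,

$$
\frac1T\int_0^T\Big|\sum_kv_ke^{-i\theta E_k}\Big|^2d\theta\le C\max_E\#\{k:|E_k-E|\le1/T\}\sum_k|v_k|^2 .
$$

To prove it, bound $T^{-1}1_{[0,T]}$ by $(2/T)\operatorname{sinc}^2(\theta/2T)$. The Fourier transform of this weight is at most $4\pi$ and vanishes outside $[-1/T,1/T]$. Expand the square and use $2|v_kv_{k'}|\le|v_k|^2+|v_{k'}|^2$.

**(iii) Square roots.** For a complex $C^1$ function $v$ on $[\theta_1,\theta_2]$,

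$$
|v(\theta_2)-v(\theta_1)|^2\le6I,\qquad I=\int_{\theta_1}^{\theta_2}|(v^2)'|\,d\theta .
$$

Let $v_*=\max|v|$. If $|v|\ge v_*/2$ throughout, the difference is at most both $I/v_*$ and $2v_*$. Otherwise $I\ge3v_*^2/4$, while the squared difference is at most $4v_*^2$.

### C. Small double occupancy makes the field nearly static

Let $\hat A(k,k')$ be the unitary Fourier transform of $A$ in both indices. A pair with total momentum $K$ has energy

$$
E_K(k)=-4\sum_{i=1}^d\cos(K_i/2)\cos(k_i-K_i/2).
$$

Parseval's identity gives

$$
\sum_x|\partial_\theta A_{xx}(\theta)|^2=\frac1V\sum_K\Big|\sum_kE_K(k)\hat A(k,K-k)e^{-i\theta E_K(k)}\Big|^2 .
$$

Put $c_K=\max_i|\cos(K_i/2)|$, so that $|E_K|\le4dc_K$. A flat sector, with $c_K=0$, contributes nothing. This is the reason for differentiating in $\theta$.

In the other sectors, apply (i) in the direction attaining the maximum. At most $CV[(c_KT)^{-1/2}+1/L]$ momenta lie in an energy interval of length $2/T$. The factor $c_K^2$ from $|E_K|^2$ absorbs the singularity, and (ii) yields

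$$
\frac1T\int_0^T\sum_x|\partial_\theta A_{xx}|^2\,d\theta\le C\beta\|A\|_2^2,\qquad\beta=T^{-1/2}+1/L. \tag{S3.5}
$$

The frequencies of $y_x(\theta)$ lie in $[-2z,2z]$. Hence $\partial_\theta y_x=\psi*y_x$ for a Schwartz function $\psi$ that depends only on $d$. Splitting the convolution at distance $T/4$ and using (S3.4), we get

$$
\frac1T\int_{T/4}^{3T/4}\mathbb E|\partial_\theta y_x|\,d\theta\le C(\eta+T^{-1}).
$$

Combining this with (S3.1), (S3.3), (S3.5) and Cauchy–Schwarz gives

$$
\frac1{TV}\int_{T/4}^{3T/4}\sum_x\mathbb E\big|\partial_\theta\big(u_x(\theta)^2\big)\big|\,d\theta\le C\left(\eta+T^{-1}+\sqrt{\beta m'}\right). \tag{S3.6}
$$

Fix $1\le\Theta\le T/4$ and choose

$$
R=1-\frac1\Theta\int_0^\Theta e^{-i\theta'h}\,d\theta' .
$$

For $0\le\theta'\le\Theta$, unitarity gives $|(1-e^{-i\theta'h})u|^2=\sum_x|u_x(\theta+\theta')-u_x(\theta)|^2$ for every $\theta$. Apply (iii) to each term, average over $\theta\in[T/4,T/2]$, and use (S3.6). Convexity of the squared norm then gives

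$$
m_R(s)\le C\Theta\left(\eta+T^{-1}+\sqrt{\beta m'(s)}\right).
$$

Now average over $s\in[1/4,1/2]$. Since $m_R$ is nondecreasing, $\int m'\,ds\le1$ and $T^{-1}\le\sqrt\beta$,

$$
m_R(1/4)\le C\Theta(\eta+\sqrt\beta). \tag{S3.7}
$$

### D. A nearly static field must be small

The matrix $1-R$ is concentrated on a thin energy shell. With $e(k)=-2\sum_i\cos k_i$,

$$
\delta:=\sum_y|(1-R)_{xy}|^2=\frac1V\sum_k\operatorname{sinc}^2\frac{\Theta e(k)}2\le C(\Theta^{-1/2}+1/L).
$$

The last inequality follows from (i) by summing over energy intervals of length $1/\Theta$.

By (S3.3),

$$
|u_x(\theta)|^2\le|y_x(\theta)|+|(RA(\theta))_{xx}|+\sqrt\delta\,\Big(\sum_{x'}|A_{x'x}(\theta)|^2\Big)^{1/2}.
$$

Take $\mathbb E$ and average over $x$ and $\theta\in[0,T]$. Since $R$ commutes with $h$, Eqs. (S3.1) and (S3.4) give

$$
m\le C\eta+\sqrt{m_R'}+\sqrt{\delta m'} .
$$

Divide by $m$ and average over $s\in[1/8,1/4]$. By (S3.2), $m\ge\nu^2/9$ and $\int m'/m^2\,ds\le9/\nu^2$ on this interval. Cauchy–Schwarz and (S3.7) yield

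$$
1\le\frac C{\nu^2}\left[\eta+\sqrt{\Theta(\eta+\sqrt\beta)}\right]+\frac{C\sqrt\delta}\nu. \tag{S3.8}
$$

Choose $\Theta=C_0\nu^{-4}$ and require $C_1\ge4C_0$. For a sufficiently large $C_0$, the last term is at most $1/2$. It follows that $\eta+\sqrt\beta\ge c'\nu^8$, with $c'$ independent of $C_1$.

Finally, $\beta\le2C_1^{-1/2}\nu^{16}$. Taking $C_1$ large gives $\eta\ge c'\nu^8/2$. $\square$

## S4. Loss dynamics at long times: proof of Theorem 2

### A. Comparison with free motion

Introduce the hopping time $\theta(t)=\int_0^tj$. Fix $\theta_1$ and put $O=O_{\theta_1-\theta(t)}$. The first term on the right of (S1.1) then vanishes.

Write $O=(\hat n_b-1)_+$, where $b=\sum_x\bar f_xa_x$ and $\bar f$ is a row of a translation-invariant unitary matrix. Put

$$
P_1=[b,O]=b\,1_{\{\hat n_b\ge2\}},\qquad P_2=[b,P_1]=b^2\,1_{\{\hat n_b=2\}} .
$$

Then $\|P_1\|^2\le2\langle O\rangle$ and $\|P_2\|^2\le2\langle O\rangle$. Since $a_x-f_xb$ commutes with $b$ and $b^\dagger$,

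$$
[a_x^2,O]=2f_xa_xP_1-f_x^2P_2 .
$$

Let $S=\sum_x\bar f_xa_x^\dagger a_x^2$. By unitarity, the sum of $S^\dagger S$ over all translates is $\sum_x(a_x^\dagger a_x^2)^\dagger a_x^\dagger a_x^2$. Translation invariance thus gives $\|S\|^2=M$. Consequently,

$$
\Big|\sum_x\langle a_x^{\dagger2}[a_x^2,O]\rangle\Big|\le2\|S\|\|P_1\|+\sqrt{D_2}\,\|P_2\|\le3\sqrt{2M\langle O\rangle}.
$$

Equation (S1.1) now gives $|d\langle O\rangle^{1/2}/dt|\le C\sqrt M$. Zeros of $\langle O\rangle$ are handled by adding a positive constant under the root and letting it tend to zero.

Regard all quantities as functions of $\theta$, and put $\mu=M/j^2$. At $\theta=\theta_1$ we have $\langle O\rangle\le D_2\le j_*^2\mu(\theta_1)$. Integrating back to $\theta_0<\theta_1$ gives

$$
\langle O_{\theta_1-\theta_0}\rangle_{\theta_0}^{1/2}\le j_*\sqrt{\mu(\theta_1)}+C\int_{\theta_0}^{\theta_1}\sqrt\mu\,d\theta .
$$

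Average over $\theta_1\in[\theta_0,\theta_0+T]$, with $T\ge1$. The quantity $\eta$ of the state at $\theta_0$ then satisfies

$$
\eta^2\le CT\int_{\theta_0}^{\theta_0+T}\mu\,d\theta. \tag{S4.1}
$$

### B. Decay of the density

Fix $t$ and put $\nu=n(t)$, which we may assume positive. If $L<C_1\nu^{-16}$, Eq. (6) already holds.

Otherwise, since $n$ is nonincreasing, the Proposition applies at every $\theta_0\le\theta(t)$ with $T=C_1\nu^{-32}$. Equation (S4.1) gives

$$
\frac1T\int_{\theta_0}^{\theta_0+T}\mu\,d\theta\ge\frac{c\nu^{16}}{T^2}\ge c\nu^{80}.
$$

Multiply by $j(\theta_0)$, use $j(\theta_0)\le j(\theta)$ inside the integral, and integrate over $\theta_0\in[0,\theta(t)]$. By (S1.6),

$$
c\nu^{80}\int_0^tj^2\,dt'\le\int_0^\infty j\mu\,d\theta=\int_0^\infty M\,dt'\le C .
$$

Thus $\nu^{80}\tau\le C$. $\square$

## S5. Locality: proof of Theorem 3

Let $O=a_x^\dagger a_y$, where $x=y$ is allowed. For a large integer $r$, let $\Omega$ consist of the sites within sup-distance $r$ of $x$ or $y$. Put $\ell=\lceil r^{1/4}\rceil$ and $\tilde a=a\,1_{\{\hat n\le\ell\}}$.

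Define a truncated generator by keeping only the terms inside $\Omega$ and replacing $a$ by $\tilde a$. Let $\tilde\rho$ be the corresponding evolution of the Mott state, and put $\tilde O=\tilde a_x^\dagger\tilde a_y$.

**Lemma 2.** There is $c_1>0$ such that, for $t\le c_1\sqrt r$,

$$
|\langle O\rangle-\operatorname{Tr}\tilde\rho\,\tilde O|\le Cr^{-d-1}.
$$

*Proof.* All occupation moments are bounded by (S1.5). Hence $|\langle O-\tilde O\rangle|\le C_p\ell^{-p}$ for every $p$.

Evolve $\tilde O$ backward from time $t$ with the truncated generator. The result $\tilde O(t')$ is supported in $\Omega$ and has operator norm at most $\ell$. The function $\operatorname{Tr}\rho(t')\tilde O(t')$ interpolates between $\operatorname{Tr}\tilde\rho\,\tilde O$ and $\langle\tilde O\rangle$. Its derivative is the expectation of the difference of the two generators acting on $\tilde O(t')$. There are three kinds of terms.

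1. For a term inside $\Omega$, the original and truncated operators differ only where some occupation is at least $\ell$. Cauchy–Schwarz and the moment bounds limit its contribution to $C_p\ell^{-p}$.
2. For a bond leaving $\Omega$, apply the locality input of Sec. IV with $g\le C\ell^2$. For small $c_1$, it places $\tilde O(t')$ within $Ce^{-r/3}$ of an operator that commutes with the bond. By the moment bounds, the contribution is at most $Ce^{-r/3}$.
3. Terms outside $\Omega$ contribute zero.

There are $O(r^d)$ contributing terms. Integrate over $t'$ and take $p$ large. $\square$

**Condensate density.** It suffices to consider large $L$. Take $r=\lfloor\sqrt L\rfloor$, and first suppose $t\le c_1\sqrt r$.

If $x$ and $y$ are at sup-distance greater than $2r+1$, then $\Omega$ consists of two uncoupled boxes. The expectation of $\tilde O$ factorizes, and each factor vanishes by phase symmetry. For the other pairs, $|\langle a_x^\dagger a_y\rangle|\le1$. Lemma 2 gives

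$$
\frac{N_0}V\le\frac1V\max_x\sum_y|\langle a_x^\dagger a_y\rangle|\le C\left[(r/L)^d+r^{-d-1}\right]\le CL^{-1/2}.
$$

For $t>c_1\sqrt r$, we have $\tau\ge c\,j(0)^2L^{1/4}$. Since $N_0/V\le n$, Theorem 2 gives Eq. (8).

**Lower bound on the density.** Take $O=\hat n_0$ and $r=\lceil C(1+t)^2\rceil$, with $C$ large. The truncated problem is the same for every $L\ge2r+3$.

For $L=2r+3$, the initial atom number is odd. Pair loss conserves its parity, so the density on this lattice never falls below $(2r+3)^{-d}$. Applying Lemma 2 to both lattices gives, for every $L\ge2r+3$,

$$
n(t)\ge(2r+3)^{-d}-2Cr^{-d-1}\ge c(1+t)^{-2d}. \qquad\square
$$
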